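\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Notes on the joint cusp surjectivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \footnotesize
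\noindent We study the cusps of a subgroup of finite index of
$\SL_2(\Z)$ which are represented by fractions with denominator
$p^n$. For $p$-adic units $\al_1,\dots,\al_r$ with irrational
ratios, He and Yan have conjectured that the cusps $\al_ix/p^n$ of
an abelian noncongruence cover can be prescribed independently once
$n$ is large, and they have proved this for $r=1$. We prove it for
every $r$ and a dense uncountable set of tuples
$(\al_1,\dots,\al_r)$. Our covers need not be abelian, Galois or
unramified at the cusps.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and $\Ga$ a subgroup of finite index of
$\SL_2(\Z)$ which contains translation by $1$. Write $\bar\Ga$ for
the smallest congruence subgroup containing $\Ga$. The cusp of
$\bar\Ga$ represented by a fraction $x/p^n$ is determined by
congruences. Its cusp for $\Ga$ depends on the whole continued
fraction of $x/p^n$, and records, for instance, the residues of
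modular symbols. For certain abelian covers, He and Yan
\cite[Conjecture 1.2]{HY} have conjectured that the $\Ga$-cusps of
$\al_1x/p^n,\dots,\al_rx/p^n$ take all possible values
simultaneously for large $n$, whenever the $\al_i$ are $p$-adic units
with irrational ratios. This is a modular counterpart of the
independence of $p$-adic digits used by Ferrero and Washington
\cite{FW}, and it strengthens the homology generation conjecture
studied by Sun and by Kim and Sun (see \cite[\S 1.4]{HY}). When the
$\al_i$ represent the roots of unity of $\Z_p$ up to sign, it implies
the analytic form of Greenberg's conjecture on the $\mu$-invariant of
an elliptic curve (see \cite[Conjecture 1.11]{G} and \cite[Corollary
1.11]{HY}). For a fixed curve and all large $p$, the latter has been
proved in a different way by Geng and Zhai \cite{GZ}.

He and Yan proved their conjecture for $r=1$ \cite[Theorem 1.4]{HY}.
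As far as we know, no instance of it with $r\geq 2$ and
$\Ga\neq\bar\Ga$ has been established. We will show that, for every
$p$ and $r$, each nonempty open subset of $(\Z_p^\times)^r$ contains
a Cantor set of tuples with irrational ratios for which the
conjecture holds for all $\Ga$ at once (Theorem \ref{main}). We do
not assume that the cover is abelian, Galois or unramified at the
cusps, so the result goes beyond that of He and Yan even when $r=1$
(Corollary \ref{one}). We also show that the weaker assertion of
joint generation holds for almost every tuple (Proposition
\ref{generation}). These results fall short of the full conjecture.
The tuples in Theorem \ref{main} are given by very lacunary products,
and we prove nothing about the tuple of roots of unity when $p\geq5$.
In particular, we obtain no new case of Greenberg's conjecture.

Our approach is to work inside the congruence kernel of $\SL_2(\Z)$.
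We observe that a change in the last $p$-adic digits of a suitable
numerator moves its cusp by a commutator between a unipotent element
at $p$ and a short word in unipotent elements. Commutators of this
kind appear in the work of Prasad and Rapinchuk on generators of the
congruence kernel \cite{PR2}. We show that they take every value in a
given finite quotient of the kernel. The words attached to the
fractions $(1+p^b)/p^n$ have length three for all $b$ and $n$, and so
the result is uniform when the $\al_i$ are multiplied by numbers of
the form $1+p^b$. This uniformity allows us to pass to irrational
limits. Two ingredients have their counterparts in \cite[\S
1.5.1]{HY}. Lemma \ref{limit} plays the role of their second
inversion, and the use of the congruence subgroup theorem together
with the metaplectic kernel in Proposition \ref{compact} is theirs.

The paper is organized as follows. Section \ref{cusps} sets up the
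notation, and Section \ref{commutators} contains the results on
commutators. The main theorem is proved in Section \ref{joint} and
illustrated in Section \ref{examples}. Section \ref{complement} deals
with joint generation. Proposition \ref{compact} is proved in the
Appendix.

\section{Cusps and the congruence kernel} \label{cusps}

The prime $p$ is fixed from now on. We write
\[ u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
v(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
\de(x)=\begin{pmatrix}x&0\\0&1\end{pmatrix}, \]
and $[g,h]=ghg^{-1}h^{-1}$. By a \emph{datum}, we mean a triple
$D=(\Ga,s,x_0)$ of the following kind. The group $\Ga$ has finite
index in $\SL_2(\Z)$ and contains $u(1)$. The integer $s$ satisfies
$s\geq\max\{1,\mathrm{ord}_pM\}$ for some $M$ with
$\Ga(M)\subseteq\bar\Ga$. Finally, $x_0\in(\Z/p^s\Z)^\times$. There
are countably many data.

For $a\in\Z_p^\times$ and $n\geq s$, the symbol $a/p^n$ stands for
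$a'/p^n$, where $a'$ is an integer congruent to $a$ modulo $p^n$. Its
$\Ga$-orbit in $\mathbb{P}^1(\Q)$ does not depend on $a'$. Since
$\Ga_1(M)\subseteq\bar\Ga$, its $\bar\Ga$-orbit depends only on $n$
and on $a$ modulo $p^s$ (cf.\ \cite[\S 2.1]{HY}).

\begin{defn}
A tuple $\al\in(\Z_p^\times)^r$ is \emph{$n$-surjective} for $D$ if,
for every choice of $\Ga$-orbits
$O_i\subseteq\bar\Ga(\al_ix_0/p^n)$, there is an
$x\equiv x_0\pmod{p^s}$ such that $\al_ix/p^n\in O_i$ for
$i=1,\dots,r$.
\end{defn}

This property depends only on $\al$ modulo $p^n$. Hence the set
$\Omega(D,m)$ of tuples which are $n$-surjective for every $n\geq m$
is closed.

We next recall the congruence kernel (see \cite{Se}). Let $\A$ be the
ring of finite adeles of $\Q$. For a prime $\ell$, write
$\A=\Q_\ell\times\A^\ell$, and view both factors as additive
subgroups of $\A$. Let $\wh G$ be the completion of $G=\SL_2(\Q)$ for
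the topology defined by the subgroups of finite index of $\SL_2(\Z)$.
There is an exact sequence
\[ 1\longrightarrow C\longrightarrow\wh G
\stackrel{\pi}{\longrightarrow}\SL_2(\A)\longrightarrow1. \]
The closure of $\SL_2(\Z)$ in $\wh G$ is its profinite completion. It
is open and contains $C$. If $\wh\Ga$ is the closure of $\Ga$, then
the closure of $\bar\Ga$ is $\wh\Ga C$. Thus every coset $\Ga\ga$
with $\ga\in\bar\Ga$ has the form $G\cap\wh\Ga c$ with $c\in C$.

A subgroup of finite index contains $u(m\Z)$ and $v(m\Z)$ for some
$m\geq1$. Therefore $u$ and $v$ extend to continuous homomorphisms
$\A\to\wh G$, which we denote by the same letters. Conjugation by
$\de(\Q^\times)$ also extends to $\wh G$. Consequently, the group
\[ \mathcal G=\{g\in\GL_2(\A) : \det g\in\Q^\times\}
=\SL_2(\A)\rtimes\de(\Q^\times) \]
acts on the closed normal subgroups of $C$ and on
$C^\vee=\Hom_{\mathrm{cts}}(C,\R/\Z)$. We write these actions as
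$N\mapsto gN$ and $\phi\mapsto g\phi$.

An \emph{atom} is either a nonzero element of $C^\vee$, or an open
normal subgroup of $C$ with nonabelian simple quotient. It lies
\emph{over} an open normal subgroup $N$ of $C$ if it vanishes on $N$,
respectively contains $N$. There are finitely many atoms over $N$,
and there is at least one if $N\neq C$. Let $V$ be an open normal
subgroup of the closure of $\SL_2(\Z)$ with $V\cap C\subseteq N$.
Then $[V,C]\subseteq N$, so $\pi(V)$ fixes the atoms over $N$. Hence
every atom has an open stabilizer in $\SL_2(\A)$.

\begin{prop} \label{compact}
For every prime $\ell$, the stabilizer of an atom in $\SL_2(\Q_\ell)$
is compact.
\end{prop}

Given $\Ga$, let $C_\Ga$ be the intersection of $C$ with the closure
of the normal core of $\Ga$ in $\SL_2(\Z)$. This is an open normal
subgroup of $C$, contained in $\wh\Ga$ and fixed by $\SL_2(\wh\Z)$.
Put $\Delta=C/C_\Ga$ and $e=|\Aut(\Delta)|$. Let $\Sigma(\Ga)$ consist
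of the primes dividing $2pe$ and the primes $\ell$ such that
$\SL_2(\Z_\ell)$ moves some atom over $C_\Ga$. This set is finite.

\begin{defn}
A tuple $t=(t_1,\dots,t_r)$ of positive integers prime to $p$ is
\emph{separated} for $\Ga$ if, for each $i$, there is a prime
$\ell_i\notin\Sigma(\Ga)$ which divides $t_i$ and no other coordinate
of $t$.
\end{defn}

\section{Commutators in the congruence kernel} \label{commutators}

Throughout this section, we fix a datum $(\Ga,s,x_0)$. We say that an
element of $\wh G$ is \emph{admissible} if it can be written as
\[ v(y)\,u(a)\,v(y')\,u(a'),\qquad y,y'\in\A^p,\quad a,a'\in\A, \]
where, at every prime $\ell\neq p$, the component of $y$ is integral
and the components of $a$ and $y'$ are units. Our aim is the
following result.

\begin{prop} \label{onto}
Let $t$ be separated for $\Ga$, and let $Y_1,\dots,Y_r$ be
admissible. Then there is a positive integer $\rho\equiv1\pmod{p^s}$
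such that, with $X_i=\de(\rho)Y_i\de(\rho)^{-1}$, the map
\[ \Q_p\longrightarrow\Delta^r,\qquad
z\longmapsto\Big(\de(t_i)\,[u(z),X_i]\,\de(t_i)^{-1}\bmod C_\Ga\Big)_i \]
is surjective.
\end{prop}

The commutators do lie in $C$, because the $p$-component of
$\pi(X_i)$ is upper unipotent. The proof requires two lemmas. The
first gives a criterion for conjugates of $C_\Ga$ to be independent.

\begin{lem} \label{independent}
Let $g_0,\dots,g_k\in\mathcal G$. Put $N_j=g_jC_\Ga$ and
$K_{j,\ell}=g_j\SL_2(\Z_\ell)g_j^{-1}$. Suppose that a prime
$\ell(j)\notin\Sigma(\Ga)$ is given for each $j\geq1$, with the
following properties.

\smallskip
$(i)$ $K_{j,\ell(j)}\neq K_{0,\ell(j)}$.

\smallskip
$(ii)$ $K_{j,\ell}=K_{j',\ell}$ whenever $\ell(j)=\ell(j')=\ell$.

\smallskip\noindent
Then $N_0\cdot(N_1\cap\dots\cap N_k)=C$.
\end{lem}

\begin{proof}
Let $T$ be the set of the primes $\ell(j)$. For $\ell\in T$, let
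$L_\ell$ be the common group in (ii). The groups $L_\ell$ and
$K_{0,\ell}$ are distinct maximal compact subgroups of
$\SL_2(\Q_\ell)$. By Proposition \ref{compact}, no atom is fixed by
both.

Suppose that the conclusion fails. Then some atom $\sigma$ lies over
both $N_0$ and $N_1\cap\dots\cap N_k$. As it lies over $N_0$, it is
fixed by $K_{0,\ell}$ for every $\ell\in T$.

Assume first that $\sigma$ is a normal subgroup. It must contain some
$N_j$ with $j\geq1$. Indeed, otherwise each of these groups maps onto
the perfect group $C/\sigma$, and so does their iterated commutator,
which lies in their intersection. But then $\sigma$ is also fixed by
$L_{\ell(j)}$, which is impossible.

Assume now that $\sigma\in C^\vee$. Since $\ell\nmid e$, the group
$L_\ell$ is generated by $e$th powers of its unipotent elements. We
can therefore choose $h_\ell\in L_\ell$, one prime at a time, so that
\[ \psi=\prod_{\ell\in T}(h_\ell^e-1)\,\sigma\neq0. \]
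Here we use that a nonzero partial product is still fixed by
$K_{0,\ell}$ for each prime $\ell$ not yet treated, and hence is not
fixed by $L_\ell$.

Put $H=\prod_{\ell\in T}L_\ell$. Let $N_\ell^*$ be the intersection
of the groups $hN_j$ with $h\in H$ and $\ell(j)=\ell$. Each of these
groups is fixed by $L_\ell$ and has quotient isomorphic to $\Delta$.
If $\tilde h_\ell\in\wh G$ lifts $h_\ell$, it follows that
$\tilde h_\ell^{\,e}$ acts trivially on $C/N_\ell^*$. Thus the map
\[ d_\ell(c)=\tilde h_\ell^{-e}\,c\,\tilde h_\ell^{\,e}\,c^{-1} \]
sends $C$ into $N_\ell^*$. It also sends every $N^*_{\ell'}$ into
itself, since $N^*_{\ell'}$ is fixed by $H$. Hence the composite $d$
of all the $d_\ell$ sends $C$ into $N_1\cap\dots\cap N_k$. This gives
$\psi=\sigma\circ d=0$, a contradiction.
\end{proof}

For $x\in\Q$, let $x_p$ be the adele which is $x$ at $p$ and $0$
elsewhere. For $w\in\Q^\times$, set
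\[ \ka_w=u(w)\,v\big((1/w)_p\big)\,u(-w),\qquad\text{so that}\quad
\pi(\ka_w)=\begin{pmatrix}2&-w\\1/w&0\end{pmatrix}\in\SL_2(\Q_p). \]

\begin{lem} \label{limit}
Let $y_1,\dots,y_k\in\A^p$, and let $\ka=c\ka_wc^{-1}$ with
$w\in\Q^\times$ and $c\in C$. Then
$\big(\ka\,v(y_j)\,\ka^{-1}\big)_j$ lies in the closure in $\wh G^k$
of the set of tuples $\big(u(z)v(y_j)u(-z)\big)_j$ with $z\in\Q_p$.
\end{lem}

\begin{proof}
We first take $c=1$. For $m\geq1$, put
\[ \tau_m=(1-p^m)/w,\qquad Z_m=w(1-p^{-m}),\qquad
\nu_m=u(w)v(\tau_m)u(-w). \]
A matrix computation gives
\[ \nu_m^{-1}u(Z_m)=\begin{pmatrix}p^m&0\\-\tau_m&p^{-m}\end{pmatrix}. \]
Therefore
\[ u(Z_m)\,v(y)\,u(-Z_m)=\nu_m\,v(p^{-2m}y)\,\nu_m^{-1} \]
for $y\in\Q$, and by continuity for $y\in\A$. Let $m$ tend to
infinity through the factorials. Then $p^m$ tends to $0$ at $p$ and
to $1$ at every other prime. Hence $\nu_m\to\ka_w$, we have
$p^{-2m}y\to y$ for $y\in\A^p$, and $Z_m-(Z_m)_p\to0$. The elements
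$z=(Z_m)_p$ thus give the required limit.

For general $c$, choose $\ga_m\in\SL_2(\Z)$ tending to $c$. For large
$m$, write $\ga_m\binom{w}{1}=f_m\binom{w_m}{1}$ with
$f_m,w_m\in\Q^\times$. Since $\pi(c)=1$, we have $f_m\to1$ and
$w_m\to w$ in $\Q_p$. The identity
\[ \ga_m\,u(w)v(x)u(-w)\,\ga_m^{-1}=u(w_m)\,v(f_m^2x)\,u(-w_m) \]
holds for $x\in\Q$, and hence for $x\in\A$. Taking
$x=(f_m^{-2}w_m^{-1})_p$, we find that $\ka_{w_m}\to c\ka_wc^{-1}$.
The assertion follows from the first case, applied to the $w_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onto}]
Write $Y_i=v(y_i)u(a_i)v(y_i')u(a_i')$. Let $k_{i1},\dots,k_{i4}$ be
the images under $\pi$ of
\[ 1,\qquad v(y_i),\qquad v(y_i)u(a_i),\qquad v(y_i)u(a_i)v(y_i'). \]

We begin by choosing $\rho$. For a prime $\la\neq p$ and a fixed $i$,
consider the four points $k_{ij}^{-1}\infty\in\mathbb{P}^1(\Q_\la)$.
One of them differs from the other three. Indeed, if $y_i$ vanishes
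at $\la$, they are $\infty,\infty,\infty$ and $-1/y_i'$. Otherwise
the first three are the distinct points $\infty$, $-1/y_i$ and
$-1/y_i-a_i$, and the fourth equals at most one of these. By the
pigeonhole principle, there are indices $j(1),\dots,j(r)$ and four
distinct primes $\la_1,\dots,\la_4$, outside $\Sigma(\Ga)$ and prime
to $t_1\cdots t_r$, such that for every $i$ the point with index
$j(i)$ differs from the other three at each of these primes.

For $j\neq j(i)$, the lower left entry of $k_{ij}k_{i,j(i)}^{-1}$ is
then nonzero at $\la_j$. Let $\rho\equiv1\pmod{p^s}$ be a power of
$\la_1\la_2\la_3\la_4$ so large that each such entry, divided by
$\rho$, is not integral at $\la_j$. Put
\[ h_{ij}=\de(t_i\rho)\,k_{ij}\,\de(\rho)^{-1}\in\mathcal G,
\qquad N_{ij}=h_{ij}^{-1}C_\Ga. \]
We claim that, for each $i$,
\begin{equation} \label{indep}
N_{i,j(i)}\cdot N_i'=C,\qquad\text{where}\quad
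N_i'=\bigcap_{(i',j)\neq(i,j(i))}N_{i'j}.
\end{equation}
This follows from Lemma \ref{independent} with the following
assignment of primes. To $(i,j)$ with $j\neq j(i)$, we assign
$\la_j$. At this prime, $h_{ij}h_{i,j(i)}^{-1}$ has determinant $1$
and is not integral, so it does not normalize $\SL_2(\Z_{\la_j})$. To
every $(i',j)$ with $i'\neq i$, we assign the prime $\ell_i$ given by
the separation of $t$. At this prime, all these $h_{i'j}$ lie in
$\GL_2(\Z_{\ell_i})$ and so normalize $\SL_2(\Z_{\ell_i})$, whereas
$h_{i,j(i)}\in\de(t_i)\SL_2(\Z_{\ell_i})$ does not. This proves
(\ref{indep}).

We next choose $w$. Let $N$ be the intersection of all the $N_{ij}$.
By Proposition \ref{compact}, the elements of $\SL_2(\Q_p)$ which
carry some atom over $N$ to an atom over $N$ form a compact set. Take
$w$ with $|w|_p$ so large that $\bar\ka=\pi(\ka_w)$ lies outside this
set. Then no atom lies over both $N$ and $\bar\ka^{-1}N$, and so
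\begin{equation} \label{indep2}
N\cdot\bar\ka^{-1}N=C.
\end{equation}

For $c\in C$, put $\ka=c\ka_wc^{-1}$ and
\[ W_i(c)=\de(t_i)\,\ka\,v(y_i/\rho)\,\ka^{-1}u(\rho a_i)\,
\ka\,v(y_i'/\rho)\,\ka^{-1}u(\rho a_i')\,X_i^{-1}\,\de(t_i)^{-1}. \]
Since $u(z)$ commutes with $u(\A)$, Lemma \ref{limit} shows that
$(W_i(c))_i$ is a limit of tuples
$\big(\de(t_i)[u(z),X_i]\de(t_i)^{-1}\big)_i$. Thus it lies in $C^r$,
and its class in the finite group $\Delta^r$ belongs to the image of
our map. It remains to show that these classes exhaust $\Delta^r$.

The word $W_i(c)$ contains eight occurrences of $c^{\pm1}$. Moving
the other letters to the right, we write $W_i(c)$ as a product of
eight factors $gc^{\pm1}g^{-1}$, followed by $W_i(1)$. Here $g$ is
the part of the word preceding the occurrence, evaluated at $c=1$.
Since $\bar\ka$ commutes with $\pi(v(\A^p))$, the images in
$\mathcal G$ of these eight elements $g$ are $h_{ij}$ and
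$h_{ij}\bar\ka$ for $j=1,\dots,4$, each appearing once. Modulo
$C_\Ga$, the corresponding factor defines a bijection onto $\Delta$
from $C/N_{ij}$, respectively from $C/\bar\ka^{-1}N_{ij}$.

Choose any $c_i\in N_i'$ for $i=1,\dots,r$. By (\ref{indep2}), there
is a $c\in\bar\ka^{-1}N$ which is congruent to $c_1\cdots c_r$ modulo
$N$. For this $c$, seven of the eight factors of $W_i(c)$ are trivial
modulo $C_\Ga$. The remaining one is determined by the class of $c_i$
in $C/N_{i,j(i)}$, which is arbitrary by (\ref{indep}). Hence every
element of $\Delta^r$ is attained.
\end{proof}

\section{On joint cusp surjectivity} \label{joint}

We say that $\Ga$ satisfies \textbf{(Ab)} if it is normal in
$\bar\Ga$, the quotient is abelian, and $\Ga$ contains the stabilizer
in $\bar\Ga$ of every point of $\mathbb{P}^1(\Q)$. In our
terminology, \cite[Conjecture 1.2]{HY} reads as follows.

\medskip\noindent\textbf{Conjecture} (He--Yan)\textbf{.} \textit{Let
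$D=(\Ga,s,x_0)$ be a datum such that $\Ga$ satisfies
$\mathbf{(Ab)}$. If $\al\in(\Z_p^\times)^r$ and
$\al_i/\al_j\notin\Q$ for $i\neq j$, then $\al$ is $n$-surjective for
$D$ for all sufficiently large $n$.}

\medskip
Our main result does not require \textbf{(Ab)}.

\begin{thm} \label{main}
Let $p$ be a prime and $r\geq1$. Every nonempty open subset of
$(\Z_p^\times)^r$ contains a Cantor set of tuples $\al$ with the
following properties.

\smallskip
$(a)$ $\al_i/\al_j\notin\Q$ for $i\neq j$.

\smallskip
$(b)$ For every datum $D$, the tuple $\al$ is $n$-surjective for $D$
for all sufficiently large $n$.
\end{thm}

We first prove a statement about tuples of integers. What matters
here is that $n_0$ does not depend on the exponents $b_i$.

\begin{prop} \label{uniform}
Let $D=(\Ga,s,x_0)$ be a datum, and let $t$ be separated for $\Ga$.
Then there is an $n_0$ such that the tuple
$\al=\big(t_i(1+p^{b_i})\big)_i$ is $n$-surjective for $D$ whenever
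$n,b_1,\dots,b_r\geq n_0$.
\end{prop}

\begin{proof}
Multiplying $t$ by a positive representative of $x_0$ prime to
$\ell_1\cdots\ell_r$, we may assume that $x_0=1$. Suppose that the
assertion fails. Then there is a sequence of tuples
$(n,b_1,\dots,b_r)$, all of whose coordinates tend to infinity, for
which $\al$ is not $n$-surjective.

For each term and each $i$, write $n=q_ib_i+m_i$ with
$0\leq m_i<b_i$, and define integers
\[ E_i=(-1)^{q_i}p^{m_i},\qquad B_i=p^{b_i}/E_i,\qquad
A_i=(p^n-E_i)/(1+p^{b_i}). \]
The matrix $M_i=v(A_i)u(B_i)v(E_i)$ has first column
$\binom{1+p^{b_i}}{p^n}$. After passing to a subsequence, we may
assume that $A_i,B_i,E_i$ converge in $\wh\Z$ to
$\wh A_i,\wh B_i,\wh E_i$, and that for each $i$ either
$m_i\to\infty$ or $E_i$ is constant. Then $M_i$ converges in $\wh G$
to $Y_i=v(\wh A_i)u(\wh B_i)v(\wh E_i)$.

We check that $Y_i$ is admissible. The adeles $\wh B_i$ and $\wh E_i$
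are units away from $p$, and $\wh A_i+\wh E_i\in\A^p$. If
$m_i\to\infty$, then $\wh A_i,\wh E_i\in\A^p$, and we are done. If
$E_i$ is constant, then $\wh B_i\in\A^p$. In this case we use the
identity
\[ v(-E)\,u(B)\,v(E)=u(-1/E)\,v(-E^2B)\,u(1/E)\qquad(E\in\Q^\times), \]
which holds for $B\in\Q$ and hence for $B\in\A$. It gives the
admissible expression
\[ Y_i=v(\wh A_i+E_i)\,u(-1/E_i)\,v(-E_i^2\wh B_i)\,u(1/E_i). \]

Let $\rho$ and $X_i$ be as in Proposition \ref{onto}. Let
$\ga_1,\dots,\ga_r\in\bar\Ga$, and write $\Ga\ga_i=G\cap\wh\Ga c_i$
with $c_i\in C$. By that proposition, there is a $z\in\Q_p$ such that
\[ \de(t_i)\,[u(z),X_i]\,\de(t_i)^{-1}\in C_\Ga c_i\subseteq\wh\Ga c_i
\qquad(i=1,\dots,r). \]
The sets $\wh\Ga c_i$ are open, and $\Z[1/p]$ is dense in
$\Q_p\times\prod_{\ell\neq p}\Z_\ell$. We can therefore find
$Z\in\Z[1/p]$ such that, for all terms far enough along our sequence,
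\[ g_i=\de(t_i)\,\big[u(Z),\,\de(\rho)M_i\de(\rho)^{-1}\big]\,\de(t_i)^{-1}
\in G\cap\wh\Ga c_i=\Ga\ga_i . \]
Since $\de(t_i\rho)M_i\infty=\al_i\rho/p^n$, we have
\[ g_i\Big(\frac{\al_i\rho}{p^n}\Big)=\frac{\al_i\rho}{p^n}+t_iZ. \]
Far enough along the sequence, $x=\rho+p^nZ$ is an integer congruent
to $1$ modulo $p^s$, and each $p^{b_i}Z$ is an integer. As
$u(1)\in\Ga$, it follows that
\[ \frac{\al_ix}{p^n}=\frac{\al_i\rho}{p^n}+t_iZ+t_ip^{b_i}Z
\ \in\ \Ga\ga_i\Big(\frac{\al_i\rho}{p^n}\Big)\qquad(i=1,\dots,r). \]
There are finitely many tuples of cosets $(\Ga\ga_i)_i$, and
$\bar\Ga(\al_i\rho/p^n)=\bar\Ga(\al_i/p^n)$. Hence $\al$ is
$n$-surjective for all terms far enough along the sequence, which is
a contradiction.
\end{proof}

\begin{cor} \label{perturb}
Let $D=(\Ga,s,x_0)$ be a datum, and let $t$ be separated for $\Ga$.

\smallskip
$(a)$ We have $t\in\Omega(D,m)$ for some $m$.

\smallskip
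$(b)$ Suppose that $t\in\Omega(D,m)$, and let $t'$ be obtained by
multiplying one coordinate of $t$ by $1+p^b$. Then
$t'\in\Omega(D,m)$ for all sufficiently large $b$.
\end{cor}

\begin{proof}
Recall that $n$-surjectivity depends only on the tuple modulo $p^n$.
For (a), take every $b_i$ equal to $n$ in Proposition \ref{uniform}.
For (b), let $b\geq n_0$. If $m\leq n\leq b$, then
$t'\equiv t\pmod{p^n}$. If $n>b$, we apply the proposition with one
exponent equal to $b$ and the others equal to $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate the data as $D_1,D_2,\dots$, with groups
$\Ga_1,\Ga_2,\dots$. Enumerate as $H_1,H_2,\dots$ the hyperplanes
$\al_i=\theta\al_j$ with $i\neq j$ and $\theta\in\Q^\times$. (If
$r=1$, the conditions involving the $H_k$ are omitted.) For a finite
set $F$ of odd primes, there are arbitrarily large $b$ such that
$1+p^b$ has an odd prime factor and no prime factor in $F$. Indeed,
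it suffices to take $b$ even and divisible by $\ell-1$ for all
$\ell\in F$.

We construct sets $T_k$ of $2^k$ tuples of positive integers prime to
$p$, integers $n_1,n_2,\dots$ and integers $m_0<m_1<\cdots$ with the
following properties.

\smallskip
$(i)$ For $1\leq j\leq k$, each element of $T_k$ is separated for
$\Ga_j$ and lies in $\Omega(D_j,n_j)$.

\smallskip
$(ii)$ The residue classes modulo $p^{m_k}$ of the elements of $T_k$
are distinct, and for $k\geq1$ they do not meet $H_k$.

\smallskip
$(iii)$ Each element of $T_{k-1}$ is congruent modulo $p^{m_{k-1}}$
to exactly two elements of $T_k$.

\smallskip\noindent
Let $T_0$ consist of one tuple whose class modulo $p^{m_0}$ lies in
the given open set. Suppose that $T_{k-1}$ has been constructed, and
let $t\in T_{k-1}$. We multiply the coordinates of $t$, one after
another, by numbers $1+p^b$ as above, with $b\geq m_{k-1}$. At each
step, we take for $F$ the odd primes which divide one of the current
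coordinates, lie in $\Sigma(\Ga_k)$, or occur in the number $\theta$
defining $H_k$.

Each step preserves separation for $\Ga_1,\dots,\Ga_{k-1}$. By
Corollary \ref{perturb}(b), it also preserves membership in
$\Omega(D_j,n_j)$ for $j<k$, provided that $b$ is large. After $r$
steps, each coordinate has a prime factor which divides no other
coordinate, lies outside $\Sigma(\Ga_k)$, and does not occur in
$\theta$. The resulting tuple is therefore separated for $\Ga_k$ and
does not lie on $H_k$. We do this twice for each $t$, with different
exponents in the first coordinate, and let $T_k$ be the set of tuples
obtained. Corollary \ref{perturb}(a) provides $n_k$, and (ii) holds
for $m_k$ large.

By (ii) and (iii), the tuples which are congruent modulo $p^{m_k}$ to
an element of $T_k$ for every $k$ form a Cantor set. This set lies in
the given open set and meets no $H_k$, which gives (a). By (i), it is
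contained in each of the closed sets $\Omega(D_j,n_j)$, which gives
(b).
\end{proof}

When $r=1$, the unit $\al_1$ can be absorbed into $x_0$. We thus
obtain \cite[Theorem 1.4]{HY} without the hypothesis \textbf{(Ab)}.

\begin{cor} \label{one}
Let $(\Ga,s,x_0)$ be a datum. For all sufficiently large $n$, every
cusp of $\Ga$ above the cusp $x_0/p^n$ of $\bar\Ga$ is represented by
a fraction $x/p^n$ with $x\equiv x_0\pmod{p^s}$.
\end{cor}

\begin{remark}
The proof of Proposition \ref{uniform} needs the matrices $M_i$ to be
words of bounded length in $u$ and $v$. We know of no such
expressions when the numerators approximate a root of unity other
than $\pm1$. This is why the method does not reach the tuple which
occurs in Greenberg's conjecture.
\end{remark}

\section{Some examples} \label{examples}

In this section, $\al$ is any tuple satisfying Theorem \ref{main}(b).

\smallskip
(a) Let $N,m\geq1$, and put $H=H_1(X_1(N),\Z/m\Z)$. Let $\Ga$ be the
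kernel of the surjection $\Ga_1(N)\to H$ which sends $\ga$ to the
modular symbol $\{\xi,\ga\xi\}$, for any cusp $\xi$. It contains
$u(1)$ and $v(N)$. These two matrices generate a dense subgroup of
$\Ga_1(N)$ for the congruence topology, so $\bar\Ga=\Ga_1(N)$. Hence,
for all large $n$, the tuples
\[ \Big(\Big\{\frac{\al_1}{p^n},\frac{\al_1x}{p^n}\Big\},\dots,
\Big\{\frac{\al_r}{p^n},\frac{\al_rx}{p^n}\Big\}\Big),
\qquad x\equiv1\pmod{p^s}, \]
take every value in $H^r$.

\smallskip
(b) Suppose that $\SL_2(\Z)$ acts on $d\geq7$ letters through the
full alternating group, and that $u(1)$ fixes a letter. Let $\Ga$ be
the stabilizer of this letter. The alternating group is not a
composition factor of any $\SL_2(\Z/M\Z)$, and $\Ga$ is a maximal
subgroup, so $\bar\Ga=\SL_2(\Z)$. Thus \textbf{(Ab)} fails.
Nevertheless, for all large $n$, every $r$-tuple of cusps of $\Ga$
has the form $(\al_ix/p^n)_i$.

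\section{Complement: On joint generation} \label{complement}

Let $D=(\Ga,s,x_0)$ be a datum such that $\Ga$ satisfies
\textbf{(Ab)}. Then $\bar\Ga/\Ga$ acts simply transitively on the
cusps of $\Ga$ above any given cusp of $\bar\Ga$. For units
$a\equiv a'\pmod{p^s}$, let $\langle a,a'\rangle\in\bar\Ga/\Ga$ be
the element which carries the cusp $a/p^n$ to the cusp $a'/p^n$. We
say that $\al$ is \emph{$n$-generating} if the tuples
$(\langle\al_ix,\al_ix'\rangle)_i$, with
$x\equiv x'\equiv x_0\pmod{p^s}$, generate $(\bar\Ga/\Ga)^r$. This
consequence of $n$-surjectivity is the property which is relevant to
homology generation (cf.\ \cite[\S 1.5.4]{HY}).

\begin{prop} \label{generation}
The tuples which are not $n$-generating for $D$ form a set of Haar
measure $O(p^{-n})$, where the constant depends on $p$, $r$ and $D$.
Consequently, almost every $\al\in(\Z_p^\times)^r$ is $n$-generating
for all sufficiently large $n$, for every such datum.
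\end{prop}

\begin{proof}
Fix a nontrivial character $\chi:\bar\Ga/\Ga\to\R/\Z$ and a class $U$
of units modulo $p^s$. Let $S_n$ be the group of residues
$\beta\equiv1\pmod{p^s}$ modulo $p^n$ for which
$\chi\langle a,a\beta\rangle$ is independent of $a\in U$. We claim
that $|S_n|$ is bounded.

The character $\chi$ extends to $\wh\Ga C$, and its restriction
$\phi$ to $C$ is nonzero. By Proposition \ref{compact}, there is a
$j\geq s$ such that $\pi(u(z))$ moves $\phi$ whenever $z\in\Q_p$ and
$|z|_p=p^j$. Choose an integer $a_0\in U$ so divisible by the other
primes that the component of $u(a_0/p^j)$ in $\SL_2(\A^p)$ fixes
$\phi$. Then the rational matrix $g=u(a_0/p^j)$ moves $\phi$.

Put $\Ga'=\Ga\cap g^{-1}\Ga g$. This group contains $u(1)$, and its
congruence closure $\bar\Ga'$ lies in $\bar\Ga\cap g^{-1}\bar\Ga g$.
The character $\ga\mapsto\chi(g\ga g^{-1})-\chi(\ga)$ of $\bar\Ga'$
vanishes on $\Ga'$. It is nontrivial, since it induces
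$g^{-1}\phi-\phi$ on $C$. Corollary \ref{one} for $\Ga'$ now gives,
for all large $n$, an integer $a\equiv a_0\pmod{p^j}$ and an element
$\ga\in\bar\Ga'$ such that $a/p^n=\ga(a_0/p^n)$ and
$\chi(g\ga g^{-1})\neq\chi(\ga)$. For $\beta=1+p^{n-j}$, we have
$a\beta/p^n\equiv g(a/p^n)\pmod\Z$, and likewise for $a_0$. Therefore
\[ \chi\langle a,a\beta\rangle-\chi\langle a_0,a_0\beta\rangle
=\chi\langle a_0\beta,a\beta\rangle-\chi\langle a_0,a\rangle
=\chi(g\ga g^{-1})-\chi(\ga)\neq0. \]
Thus $1+p^{n-j}\notin S_n$, and so $|S_n|\leq2p^j$. This proves the
claim.

If $\al$ is not $n$-generating, there are characters
$\chi_1,\dots,\chi_r$, not all trivial, such that
$\sum_i\chi_i\langle\al_ix,\al_ix'\rangle=0$ for all
$x\equiv x'\equiv x_0\pmod{p^s}$. Say that $\chi_r$ is nontrivial.
Fix the characters, the units $\al_1,\dots,\al_{r-1}$, and the class
of $\al_r$ modulo $p^s$. Any two values of $\al_r$ satisfying the
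relation have ratio in the group $S_n$ attached to $\chi_r$ and the
class of $\al_rx_0$. Hence there are boundedly many such values
modulo $p^n$. This gives the first assertion, and the second follows
from the Borel--Cantelli lemma.
\end{proof}

\appendix
\section{On the stabilizers of atoms}

We prove Proposition \ref{compact}. For characters, the argument
follows the strategy of He and Yan described in \cite[\S 1.5.1]{HY}.
We use three known results.

\smallskip
$(1)$ Every subgroup of finite index of $\SL_2(\Z[1/\ell])$ contains
a principal congruence subgroup \cite{Me, Se}.

\smallskip
$(2)$ A topological central extension of $\SL_2(\A)$ by $\R/\Z$ which
splits over $\SL_2(\Q)$ splits continuously. (Recall that $\A$ is the
ring of finite adeles. This is the triviality of the metaplectic
kernel when the real place is omitted \cite{Mo, PR1}.)

\smallskip
$(3)$ Every proper open subgroup of $\SL_2(\Q_\ell)$ is compact
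\cite{P}.

\begin{lem} \label{csp}
Let $O=\SL_2(\Q_\ell)\times O'$, where $O'$ is an open subgroup of
$\prod_{\la\neq\ell}\SL_2(\Z_\la)$. Then every continuous
homomorphism from $\pi^{-1}(O)$ to a finite group is trivial on $C$.
\end{lem}

\begin{proof}
The kernel is closed, and it meets $G$ in a subgroup of finite index
of $\SL_2(\Z[1/\ell])$. By (1), it contains a principal congruence
subgroup of $\SL_2(\Z)$. The closure of the latter contains $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
By (3), it suffices to show that no atom is fixed by
$\SL_2(\Q_\ell)$. Suppose first that $\SL_2(\Q_\ell)$ fixes an atom
$\sigma$ which is a normal subgroup. Then $\sigma$ is fixed by a
group $O$ as in Lemma \ref{csp}. Conjugation gives a continuous
homomorphism $\pi^{-1}(O)\to\Aut(C/\sigma)$. It is nontrivial on $C$,
since $C/\sigma$ is nonabelian. This contradicts the lemma.

Now let $\Phi$ be the group of elements of $C^\vee$ fixed by
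$\SL_2(\Q_\ell)$. It is stable under $\SL_2(\A)$, so the common
kernel $C_0$ of its elements is normal in $\wh G$. Put $E=\wh G/C_0$
and $Z=C/C_0$. Let $E_\ell$ and $E^\ell$ be the inverse images in $E$
of $\SL_2(\Q_\ell)$ and $\SL_2(\A^\ell)$, and let $L$ be the closure
of $[E_\ell,E_\ell]$. The group $Z$ is central in $E_\ell$. For
$h\in E^\ell$, the map $g\mapsto[g,h]$ is therefore a continuous
homomorphism from $E_\ell$ to the abelian group $Z$. Hence $L$
commutes with $E^\ell$.

The group $L$ is normal in $E$, and $E_\ell=LZ$ because
$\SL_2(\Q_\ell)$ is perfect. Take
$O=\SL_2(\Q_\ell)\times\prod_{\la\neq\ell}\SL_2(\Z_\la)$. The image
of $\pi^{-1}(O)$ in $E/L$ is then the image of the closure of
$\SL_2(\Z)$, and so it is profinite. Lemma \ref{csp} shows that
$Z\subseteq L$. Thus $Z$ commutes with both $E_\ell$ and $E^\ell$,
and is central in $E$.

Let $\phi\in\Phi$. Pushing $E$ out along $\phi$, we obtain a
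topological central extension of $\SL_2(\A)$ by $\R/\Z$ which splits
over $G$. By (2), the character $\phi$ extends to a continuous
homomorphism $\wh G\to\R/\Z$. Since $G$ is perfect and dense in
$\wh G$, this homomorphism is zero. Hence $\Phi=0$.
\end{proof}

\end{document}
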